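# Convergence rates of reversible nearest particle systems and criteria for algebraic and exponential decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for an attractive reversible nearest particle system to converge in $L^2$ at a prescribed algebraic rate: the rate $t^{-q}$ holds iff the spacing density satisfies $\beta(n)=O(n^{-2q-2})$ (Theorem 1.1). This closes the gap between the necessary and the sufficient conditions of Liggett (1991), and the exact order of decay is found for regularly varying densities (Theorem 1.2). Furthermore, Liggett's (1989) criterion for the spectral gap is proved without attractiveness (Theorem 1.3). For regularly varying densities, the critical exponent of the gap is shown to be $2$ even when the second moment is infinite (Theorem 1.4).

## 1. Introduction

Nearest particle systems were introduced by Spitzer [15]. The reversible ones are among the few spin systems for which both the critical point and the equilibrium are explicit; see [3], [5] and [6; Chapter VII]. Their rates of convergence were studied by Liggett in [7] and [8]. Our first aim is to determine the rate at the critical point.

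Let $\beta$ be a strictly positive probability density on $\{1,2,\dots\}$ with finite mean $M$. Put
$$T(n)=\sum_{k\ge n}\beta(k),\qquad H(r)=\sum_{n>r}n\beta(n)\quad(r\ge0),\qquad \delta=\inf_{n\ge1}\frac{\beta(n)}{T(n)}.$$
A configuration is a set $\eta\subset\mathbb Z$, identified with its indicator. Each particle dies at rate $1$. A vacant site, whose nearest particles to the left and right are at distances $l$ and $r$, is filled at rate
$$c(l,r)=\beta(l)\beta(r)/\beta(l+r).$$
The law $\nu$ of the stationary renewal process with spacing density $\beta$ is reversible. Write $\nabla_xf(\eta)=f(\eta)-f(\eta\setminus\{x\})$. The Dirichlet form and the spectral gap are
$$D(f,f)=\int\sum_{x\in\eta}(\nabla_xf)^2\,d\nu,\qquad \lambda_1=\inf\{D(f,f):\ \operatorname{Var}_\nu f=1\},$$
where $f$ runs over the cylinder functions.

The system is *attractive* if $\beta$ is log-convex, that is, if $\beta(n+1)/\beta(n)$ is nondecreasing. Whenever this ratio has a limit, the system is called *critical* if the limit is $1$ and *supercritical* if it is smaller.

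In the attractive case, let $P_t$ be the semigroup of the system (its construction is recalled in Section 2). We study the following two functions:
$$v(t)=\operatorname{Var}_\nu\big(P_t[\eta(0)]\big)=\operatorname{Cov}_\nu\big(\eta_0(0),\eta_{2t}(0)\big),\qquad \psi(t)=\mathbb P^{\mathbb Z}(0\in\eta_t)-\frac1M .$$
The second is the excess density of the process started with all sites occupied. As usual, $|\!|\!|f|\!|\!|=\sum_x\sup_\eta|\nabla_xf(\eta)|$.

**Theorem (Liggett [7]).** *Let the system be attractive and satisfy the regularity assumption of [7]. Then $\lambda_1>0$ iff $\beta$ has an exponential tail, iff the system is supercritical. Under an additional second moment assumption, the critical exponent of $\lambda_1$ equals $2$.*

For critical systems, Liggett [8] gave moment conditions which are necessary for $L^2$ convergence at a given algebraic rate, and other moment conditions which are sufficient. Later work on the critical case treats finite approximations [11], weak convergence [10] and the filling of a large gap [12]. To our knowledge, the exact condition and the true power of decay have remained unknown. The next two results provide them.

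**Theorem 1.1.** *Let $\beta$ be log-convex and $q>0$.*

1. *The following statements are equivalent.*
   - (a) $\sup_n n^{2q+2}\beta(n)<\infty$.
   - (b) $\sup_{t>0}t^q\psi(t)<\infty$.
   - (c) *There is $C<\infty$ such that $\operatorname{Var}_\nu(P_tf)\le C|\!|\!|f|\!|\!|^2\,t^{-q}$ for all $t>0$ and all cylinder functions $f$.*
   - (d) $\sup_{t>0}t^qv(t)<\infty$.
2. *Each of the integrals $\int_0^\infty t^{q-1}v(t)\,dt$ and $\int_0^\infty t^{q-1}\psi(t)\,dt$ is finite iff $\sum_nn^{2q+1}\beta(n)<\infty$.*

No regularity beyond attractiveness is assumed. Since (d) involves a single function, the necessity of (a) does not depend on the norm chosen in (c). Part (2) with $q=1$ says that the integrated autocorrelation time is finite iff $\beta$ has a finite third moment.

**Theorem 1.2.** *Let $\beta$ be log-convex. Suppose that $\sum_nn^p\beta(n)<\infty$ for some $p>1$ and that $\sup_{r>0}H(r/2)/H(r)<\infty$. Then*
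$$v(t)\asymp\psi(t)\asymp H(\sqrt t\,),\qquad t\ge1 .$$
*In particular, if $\beta$ is regularly varying with index $-\alpha<-2$, then $v(t)\asymp\psi(t)\asymp t\,\beta(\lceil\sqrt t\,\rceil)$.*

Here $\asymp$ means that the ratio lies between two positive constants depending only on $\beta$.

We now turn to the spectral gap. The proof in [7] rests on attractiveness. The following result does not need it, and it allows unbounded birth rates.

**Theorem 1.3.** *For every $\beta$, we have*
$$\lambda_1\ge\frac{\beta(1)^2\delta^5}{324}\ge\frac{\delta^7}{324}.\tag{1.1}$$
*Conversely, if $\lambda_1>0$, then $\sum_ne^{\varepsilon n}\beta(n)<\infty$ for some $\varepsilon>0$. Consequently, whenever $\lim_n\beta(n+1)/\beta(n)$ exists, $\lambda_1>0$ iff the system is supercritical.*

We do not claim that the power in (1.1) is optimal. An exponential tail alone does not give $\lambda_1>0$, as Example 5.3 shows.

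Finally, we consider the approach to the critical point. Given a critical $\beta$ and $z>1$, define $\theta\in(0,1)$ by $z\sum_n\beta(n)\theta^n=1$. The density $\beta_z(n)=z\beta(n)\theta^n$ has birth rates $z\,c(l,r)$. Denote its spectral gap by $\lambda_1(z)$.

**Theorem 1.4.** *Let $\beta$ be log-convex and regularly varying with index $-\alpha<-2$. Then $\lambda_1(z)\asymp(z-1)^2$ for $1<z\le2$.*

The new range here is that of infinite second moment, which includes all $2<\alpha<3$.

The paper is arranged as follows. In Section 2 we prove an $L^1$ inequality for increasing functions and deduce an upper estimate of $\psi$. In Section 3 we construct test functions from a covering problem and complete the proofs of Theorems 1.1 and 1.2. The spectral gap is treated in Section 4. The last section contains three examples. The letters $C$ and $c$ denote positive constants which may change from line to line.

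## 2. An Inequality for Increasing Functions. The Upper Estimate

We begin with a decomposition valid for every $\beta$. It is a form of the martingale method (cf. [9]) in which the spacings are revealed one at a time.

Let $\mathbf P$ be the law of the renewal set $\eta=\{\xi_1,\xi_1+\xi_2,\dots\}$, where the $\xi_i$ are i.i.d. with density $\beta$. Put $u(n)=\mathbf P(n\in\eta)$ for $n\ge1$, $u(0)=1$, and $u(n)=0$ for $n<0$. Then $u(n)=\sum_d\beta(d)u(n-d)$ for $n\ge1$, and $u(n)\to1/M$ by the renewal theorem.

For a word $\omega=(d_1,\dots,d_k)$ of positive integers, with $k\ge0$, set $|\omega|=\sum d_i$ and $\beta(\omega)=\prod\beta(d_i)$. Let $f$ depend only on $\eta\cap[1,N]$, and define
$$\Phi(\omega)=\mathbf E[f\mid(\xi_1,\dots,\xi_k)=\omega].$$
If $\tilde\Phi$ corresponds in the same way to $\tilde f$, then by orthogonality of martingale increments,
$$\operatorname{Cov}_{\mathbf P}(f,\tilde f)=\sum_{|\omega|<N}\beta(\omega)\sum_d\beta(d)\,[\Phi(\omega,d)-\Phi(\omega)]\,\tilde\Phi(\omega,d).\tag{2.1}$$

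Deleting a particle merges two spacings and leaves the others unchanged. Hence
$$s_\omega(d):=\mathbf E[\nabla_{|\omega|+d}f\mid\omega,d]=\Phi(\omega,d)-\sum_b\beta(b)\Phi(\omega,d+b).\tag{2.2}$$
For $d>N$ we have $s_\omega(d)=0$, and $\Phi(\omega,d)$ equals a constant $\Phi(\omega,\infty)$. Solving (2.2) backwards in $d$, and then averaging over $d$, we get
$$\Phi(\omega,d)=\Phi(\omega,\infty)+\sum_{n\ge1}u(n-d)s_\omega(n),\qquad \Phi(\omega)=\Phi(\omega,\infty)+\sum_{n\ge1}u(n)s_\omega(n).\tag{2.3}$$

For the rest of this section, $\beta$ is log-convex.

**Lemma 2.1.** *The sequences $\beta(n)$ $(n\ge1)$ and $u(n)$ $(n\ge0)$ are nonincreasing, and $0\le u(n)-1/M\le(1-\delta)^n$.*

*Proof.* The ratio $\beta(n+1)/\beta(n)$ is nondecreasing, so it never exceeds $1$, by summability. Moreover $T(n)/\beta(n)=\sum_{j\ge0}\beta(n+j)/\beta(n)$ is nondecreasing.

Take i.i.d. uniform variables $U_x$ on $[0,1]$. Construct a renewal process by occupying $x$ iff $U_x\le\beta(a)/T(a)$, where $a$ is the distance to the previous particle. Start one process with a particle at $0$ and another with a particle at $-m$. By induction on $x$, the first contains the second on $[0,\infty)$. They coincide from the first $x\ge1$ with $U_x\le\delta$ onwards. Thus $0\le u(n)-u(n+m)\le(1-\delta)^n$. Now let $m\to\infty$. ∎

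The following inequality is the key to the upper estimate.

**Theorem 2.2.** *Let $f\ge0$ be increasing and depend only on $\eta\cap[1,N]$. Put $Z=|\eta\cap[1,N]|$. Then for every $R>0$,*
$$\operatorname{Cov}_{\mathbf P}(f,Z)\le R^2\,\mathbf E\sum_{x\in\eta}\nabla_xf+NH(R)\,\mathbf Ef .$$

*Proof.* Apply (2.1) with $\tilde f=Z$. Fix $\omega$ and put $m=N-|\omega|$. Up to a term independent of $d$, $\tilde\Phi(\omega,d)$ equals $-U(d)$, where
$$U(d)=\sum_{m-d<j\le m}u(j)\in[0,d].$$
By (2.3), the inner sum in (2.1) is
$$\sum_{n\ge1}s_\omega(n)\sum_d\beta(d)\,[u(n)-u(n-d)]\,U(d).$$
We have $s_\omega\ge0$ because $f$ is increasing. By Lemma 2.1, the terms with $d\le n$ are nonpositive. So the sum is at most $\sum_ns_\omega(n)u(n)H(n)$.

Since $\beta$ is nonincreasing,
$$H(n)\le\beta(n)\sum_{d\le R}d+H(R)\le R^2\beta(n)+H(R).$$
Also $u\le1$, and $\sum_nu(n)s_\omega(n)\le\Phi(\omega)$ by (2.3) and $f\ge0$. The inner sum is therefore at most
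$$R^2\sum_n\beta(n)s_\omega(n)+H(R)\,\Phi(\omega).$$
Multiply by $\beta(\omega)$ and sum over $|\omega|<N$. By (2.2), the first term gives $R^2\,\mathbf E\sum_{x\in\eta}\nabla_xf$. The second gives $H(R)\,\mathbf E[f\,(1+|\eta\cap[1,N-1]|)]\le NH(R)\,\mathbf Ef$. ∎

Next, we recall the monotone construction of the process (cf. [6; Chapters III and VII]). For a finite interval $\Lambda$, let $P^\Lambda_t$ be the semigroup of the chain in which all sites outside $\Lambda$ are kept occupied. Its reversible measure $\nu^\Lambda$ is, on $\Lambda$, the law $\nu$ conditioned on the two sites adjacent to $\Lambda$ being occupied. The measures $\nu^\Lambda$ dominate $\nu$, and they converge weakly to $\nu$ by the renewal theorem.

For an increasing cylinder function $f$, the functions $P_t^\Lambda f$ are increasing, and they decrease to $P_tf$ as $\Lambda\uparrow\mathbb Z$. This defines a translation invariant Markov semigroup. It is the usual one whenever the rates determine the process uniquely.

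For nonnegative increasing cylinder functions $f,g$ and $\Lambda\supset\Lambda_0$, we have
$$\nu(gP_tf)\le\nu^\Lambda(gP^\Lambda_tf)\le\nu^\Lambda(gP_t^{\Lambda_0}f).$$
Letting $\Lambda\uparrow\mathbb Z$ and then $\Lambda_0\uparrow\mathbb Z$, we see that $\nu^\Lambda(gP_t^\Lambda f)\to\nu(gP_tf)$. By linearity this holds for all cylinder functions. Hence $P_t$ is symmetric on $L^2(\nu)$, and it inherits from the finite chains the bound $\nu(f(f-P_tf))\le tD(f,f)$.

**Lemma 2.3.** *We have $v(t)\le\psi(2t)/M$. For every cylinder function $f$,*
$$\operatorname{Var}_\nu f-2tD(f,f)\le\operatorname{Var}_\nu(P_tf)\le|\!|\!|f|\!|\!|^2v(t).\tag{2.4}$$

*Proof.* By symmetry and monotonicity,
$$v(t)=\nu\big(\eta(0)\,[P_{2t}\eta(0)-1/M]\big)\le\psi(2t)/M.$$
The first inequality of (2.4) follows from $\operatorname{Var}_\nu(P_tf)=\operatorname{Cov}_\nu(f,P_{2t}f)$.

For the second, we use a covariance comparison in the manner of Newman [13]. By the FKG inequality [2], each $\nu^\Lambda$ has positive correlations, and so does $\nu$. Put $g=\sum_x\|\nabla_xf\|_\infty\,\eta(x)$. Both $g+f$ and $g-f$ are increasing. Therefore
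$$0\le\operatorname{Cov}_\nu\big(P_t(g+f),P_t(g-f)\big)=\operatorname{Var}_\nu(P_tg)-\operatorname{Var}_\nu(P_tf).$$
Finally, $\operatorname{Var}_\nu(P_tg)\le|\!|\!|f|\!|\!|^2v(t)$ by the triangle inequality and translation invariance. ∎

**Theorem 2.4.** *For all $t>0$ and $\varepsilon>0$,*
$$\psi(t)\le\sum_{k\ge0}e^{-k/(2\varepsilon^2)}\,H\big(\varepsilon\sqrt{t/2^k}\,\big).\tag{2.5}$$

*Proof.* Let $\Lambda=[1,N-1]$, and start the chain on $\Lambda$ with all sites occupied. By reversibility, its density at time $t$ with respect to $\nu^\Lambda$ is
$$g_t=P_t^\Lambda I_{\{\eta\supset\Lambda\}}\big/\nu^\Lambda(\eta\supset\Lambda).$$
This function is increasing, an observation familiar from [14]. Hence so is
$$f_t(\eta)=g_t(\eta\cap\Lambda)\,\eta(N)/u(N),$$
and $\mathbf Ef_t=1$. Put
$$m_N(t)=\frac1N\operatorname{Cov}_{\mathbf P}(f_t,Z)=\frac1N\Big[1+\nu^\Lambda\big(g_t\,|\eta\cap\Lambda|\big)-\sum_{n=1}^Nu(n)\Big].$$
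Reversibility gives $Nm_N'(t)=-\nu^\Lambda\big(\sum_{x\in\eta\cap\Lambda}\nabla_xg_t\big)$. Adding the contribution of the site $N$, we find
$$\mathbf E\sum_{x\in\eta}\nabla_xf_t=1-Nm_N'(t).$$
Theorem 2.2 now yields
$$m_N\le-R^2m_N'+R^2/N+H(R).$$
Integrate this over $[t/2,t]$ with $R=\varepsilon\sqrt t$, and set $m=\limsup_Nm_N$. We obtain
$$m(t)\le e^{-1/(2\varepsilon^2)}\,m(t/2)+H(\varepsilon\sqrt t\,).$$
Clearly $m\le1$. Also $\psi\le m$, since the chain on $\Lambda$ dominates the infinite system and $u(n)\to1/M$. Iteration gives (2.5). ∎

## 3. The Lower Estimate. Proofs of Theorem 1.1 and Theorem 1.2

By (2.4), a lower bound for $v$ follows from a test function which detects a long vacant stretch and has small energy. The length of the stretch is not a suitable variable when the second moment is infinite, since a single death may change it by a whole spacing. Instead, we measure the occupied region by a Hausdorff content with a concave gauge. Attractiveness is not needed for the next result.

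**Theorem 3.1.** *Let $1<p\le2$ and $\sum_nn^p\beta(n)\le A$. There are a constant $C=C(p,A)$ and cylinder functions $\varphi_n$ $(n\ge1)$ such that*
$$|\!|\!|\varphi_n|\!|\!|\le C,\qquad\operatorname{Var}_\nu\varphi_n\ge\frac{H(2n)}{4M^2},\qquad D(\varphi_n,\varphi_n)\le\frac C{n^2}\sum_{k\ge2}k^22^{-k}H\Big(\frac n{4k}\Big).$$

The proof needs some preparation. Put $\sigma=p^{1/3}$ and $\gamma=1/\sigma$. For a constant $K\ge1$ to be chosen, let
$$w(\ell)=K+\ell+\ell^\gamma .$$
Consider a system of integer intervals $[x_0,y_0]<\dots<[x_k,y_k]$, with lengths $\ell_i=y_i-x_i\ge0$ and gaps $g_j=x_j-y_{j-1}\ge1$ $(1\le j\le k)$. Its *cost* is $\sum_iw(\ell_i)$. Call the system *admissible* if the cost cannot be lowered by replacing several consecutive intervals by their convex hull. Any consecutive part of an admissible system is admissible.

The *weight* of the system is $\prod_{j=1}^k\bar\beta(g_j)$, where $\bar\beta=\beta+\beta*\beta$. Let $W_m$ be the supremum, over $x\le y$, of the total weight of the admissible systems of $m$ intervals with convex hull $[x,y]$.

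**Lemma 3.2.** *There is $K=K(p,A)$ such that $W_m\le2^{1-m}$ for all $m\ge1$.*

*Proof.* a) Take an admissible system of $m=k+1\ge2$ intervals. Put $L=\sum\ell_i$ and $g=\sum g_j$. Comparing with the convex hull, and using $(L+g)^\gamma\le L^\gamma+g$, we get
$$kK+\sum_i\ell_i^\gamma\le2g+L^\gamma.\tag{3.1}$$
Applied to two consecutive intervals, this shows that every gap is at least $K/2$.

Let $\ell_*$ be the length of a longest interval and $L'=L-\ell_*$. By concavity, $L^\gamma\le\ell_*^\gamma+\gamma\sum_{i\ne*}\ell_i^\gamma$. So (3.1) gives
$$(1-\gamma)L'^\gamma\le(1-\gamma)\sum_{i\ne*}\ell_i^\gamma\le2g.$$
Put $\rho_j=(y_{j-1}-x_0)\wedge(y_k-x_j)$. One side of the $j$-th gap does not contain the chosen longest interval, so $1+\rho_j\le L'+g$. Hence $(1+\rho_j)^\gamma\le3g/(1-\gamma)$ for every $j$.

Set $m_j=j\wedge(m-j)$. Since $\sum_jm_j^{-2}<4$, there is $j$ with $g\le4m_j^2g_j$. For this $j$,
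$$1\le\frac{12\,m_j^2\,g_j}{(1-\gamma)(1+\rho_j)^\gamma}.\tag{3.2}$$

b) Split the system at such a gap, and multiply its weight by the right-hand side of (3.2) raised to the power $\sigma^2\le2$. For a given hull and given $g_j$ and $\rho_j$, the gap has at most two possible positions. Since $\gamma\sigma^2=\sigma>1$, we obtain
$$W_m\le\kappa\sum_{j=1}^{m-1}m_j^4\,W_jW_{m-j},\qquad\kappa=2\Big(\frac{12}{1-\gamma}\Big)^{\sigma^2}\sum_{\rho\ge0}(1+\rho)^{-\sigma}\sum_{g\ge K/2}g^{\sigma^2}\bar\beta(g).$$
We have $\sum_gg^p\bar\beta(g)\le5A$ and $\sigma^2<p$. So we may choose $K=K(p,A)$ with $\kappa\le2^{-9}$.

We claim that $W_m\le m^{-6}2^{1-m}$. This holds for $m=1$ since $W_1=1$. By induction,
$$W_m\le\kappa\,2^{2-m}(m/2)^{-6}\sum_jm_j^{-2}\le2^9\kappa\,m^{-6}2^{1-m},$$
which proves the claim. ∎

*Proof of Theorem 3.1.* a) For a finite set $B\subset\mathbb Z$, let $V(B)$ be the least cost of a system covering $B$, with $V(\emptyset)=0$. Fix a minimizing system for each $B\ne\emptyset$. It is admissible, and its endpoints belong to $B$. Clearly $V(B)\ge|B|$ and
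$$0\le V(B\cup\{x\})-V(B)\le K,$$
and this difference vanishes if $x$ is covered by the minimizing system of $B$.

Let $I=[1,n]$ and
$$\varphi_n(\eta)=\big(1-2MV(\eta\cap I)/n\big)^+ .$$
Then $|\nabla_x\varphi_n|\le2MK/n$, and so
$$|\!|\!|\varphi_n|\!|\!|\le2MK,\qquad D(\varphi_n,\varphi_n)\le4M^2K^2/n.\tag{3.3}$$

We have $\varphi_n=1$ if $\eta\cap I=\emptyset$. This event has probability $M^{-1}\sum_{j>n}T(j)\ge H(2n)/(2M)$. We have $\varphi_n=0$ if $|\eta\cap I|\ge n/(2M)$. This event has probability at least $1/(2M)$, because $|\eta\cap I|$ is at most $n$ and has mean $n/M$. Therefore
$$\operatorname{Var}_\nu\varphi_n\ge H(2n)/(4M^2).\tag{3.4}$$
Note that (3.3) and (3.4) hold for any $K\ge1$ and $\gamma\in(0,1)$, without the assumption on the $p$-th moment.

b) Let $\nu_I$ be the law of $\eta\cap I$. For $B=\{b_1<\dots<b_i\}\subset I$,
$$\nu_I(B)=M^{-1}T(b_1)\,\beta(b_2-b_1)\cdots\beta(b_i-b_{i-1})\,T(n+1-b_i).$$
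Moreover,
$$D(\varphi_n,\varphi_n)=\sum_{B\subset I}\ \sum_{x\in I\setminus B}\nu_I(B\cup\{x\})\,[\varphi_n(B\cup\{x\})-\varphi_n(B)]^2 .$$
Each square is at most $(2MK/n)^2$. So it suffices to bound the total mass $\sum\nu_I(B\cup\{x\})$ of the nonzero terms. The set $B=\emptyset$ contributes at most
$$M^{-1}\sum_{x=1}^nT(x)T(n+1-x)\le2T\big(\lceil(n+1)/2\rceil\big)\le2H(n/2).\tag{3.5}$$

Now let $B\ne\emptyset$ have minimizing system $[x_0,y_0]<\dots<[x_k,y_k]$. Put $g_0=x_0$ and $g_{k+1}=n+1-y_k$. A nonzero term requires that $x$ is not covered and that $\sum\ell_i\le V(B)<n/2$. The latter gives $\sum_{j=0}^{k+1}g_j>n/2$, so that
$$g_j>r:=n/(2k+4)\quad\text{for some }j\in\{0,\dots,k+1\}.\tag{3.6}$$

Summing $\nu_I(B\cup\{x\})$ over the sites $x$ of one gap changes one factor of $\nu_I(B)$. For an inner gap, $\beta(g_j)$ becomes $\beta*\beta(g_j)$. For an outer gap, $T(g_j)$ becomes $T*\beta(g_j)$. Summing over all $B$ with the same system, the factors inside the intervals give at most $\prod_iu(\ell_i)\le1$. Hence each system contributes at most
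$$\bar T(g_0)\,\bar T(g_{k+1})\prod_{j=1}^k\bar\beta(g_j),\qquad\text{where }\ \bar T(g)=T(g)+T*\beta(g)=\mathbf P(\xi_1+\xi_2\ge g).$$
Since $\mathbf E[\xi_1+\xi_2;\ \xi_1+\xi_2>r]\le4H(r/2)$, we have
$$\sum_{g\ge1}\bar T(g)=2M,\qquad\sum_{g>r}\bar T(g)\le4H(r/2),\qquad\sum_{g>r}\bar\beta(g)\le5H(r/2)/r .$$

Fix $k$. By Lemma 3.2, the systems for which (3.6) holds with $j=0$ or $j=k+1$ contribute at most
$$2\cdot4H(r/2)\cdot2M\cdot2^{-k}.$$
For $1\le j\le k$, split the system at the $j$-th gap, whose left end has at most $n$ positions. As $W_jW_{k+1-j}\le2^{1-k}$, these systems contribute at most
$$k\,(2M)^2\,n\,\frac{5H(r/2)}r\,2^{1-k}=80M^2k(k+2)\,2^{-k}H(r/2).$$
Sum over $k\ge0$ and add (3.5). Since $r/2=n/(4(k+2))$ and $M\le A$, the required bound follows. ∎

**Corollary 3.3.** *Let $\beta$ be log-convex with $\sum_nn^p\beta(n)<\infty$ for some $p>1$. There is $C<\infty$ such that for all $r\ge2$ and all $\varepsilon>0$,*
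$$H(r)\le C\,v(\varepsilon r^2)+C\varepsilon\sum_{k\ge2}k^22^{-k}H\Big(\frac r{16k}\Big).\tag{3.7}$$

*Proof.* We may assume $p\le2$. Apply (2.4) to $\varphi_n$ with $n=\lfloor r/2\rfloor\ge r/4$ and $t=\varepsilon r^2$. ∎

*Proof of Theorem 1.1.* a) Since $\beta$ is nonincreasing, $H(n/2)\ge n^2\beta(n)/4$. It follows that (a) is equivalent to
$$\sup_{r>0}r^{2q}H(r)<\infty.\tag{3.8}$$
Also, by Fubini's theorem,
$$\int_0^\infty r^{2q-1}H(r)\,dr=\frac1{2q}\sum_nn^{2q+1}\beta(n).\tag{3.9}$$

Choose $\varepsilon$ in (2.5) so that $2^qe^{-1/(2\varepsilon^2)}<1$. Then (3.8) implies (b), and finiteness of (3.9) implies $\int_0^\infty t^{q-1}\psi(t)\,dt<\infty$. By Lemma 2.3, (b) implies (c), and finiteness of the integral for $\psi$ implies the same for $v$. Clearly (c) implies (d).

b) Assume (d). We first show that $\beta$ has a moment of some order $p>1$. Use (2.4) with $t=\sqrt n$, together with (3.3) and (3.4) for $K=1$ and $\gamma=1/2$. This gives
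$$H(2n)\le C\big(n^{-q/2}+n^{-1/2}\big),$$
which is enough. Thus (3.7) is available.

Put $Q(R)=\sup_{0<r\le R}r^{2q}H(r)$, which is finite. By (3.7) for $r\ge2$, and $H\le M$ for $r<2$,
$$Q(R)\le C+C\varepsilon^{-q}+C_1\varepsilon\,Q(R),$$
where $C_1=C\sum_kk^22^{-k}(16k)^{2q}$ does not depend on $\varepsilon$ or $R$. Take $\varepsilon=1/(2C_1)$ and let $R\to\infty$. We obtain (3.8), and hence (a).

c) Assume $\int_0^\infty t^{q-1}v(t)\,dt<\infty$. Since $v$ is nonincreasing, (d) holds, and so does (3.7). Put $J(R)=\int_0^Rr^{2q-1}H(r)\,dr$. Integrating (3.7), we get
$$J(R)\le C+C\varepsilon^{-q}+C_1\varepsilon\,J(R).$$
As in b), $J$ is bounded. So (3.9) is finite. ∎

*Proof of Theorem 1.2.* By assumption there are $C,a>0$ such that $H(r/s)\le Cs^aH(r)$ for all $r>0$ and $s\ge1$. With $\varepsilon$ small, (2.5) then gives $\psi(t)\le CH(\sqrt t)$.

For the same reason, the last term of (3.7) is at most $H(r)/2$ when $\varepsilon\le1/4$ is small enough. Taking $r=\sqrt{t/\varepsilon}$, we get $v(t)\ge cH(\sqrt t)$ for $t\ge1$. Since $v(t)\le v(t/2)\le\psi(t)/M$, the first assertion follows.

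In the regularly varying case, Karamata's theorem gives $H(r)\sim r^2\beta(\lceil r\rceil)/(\alpha-2)$. This verifies the hypotheses and yields the last assertion. ∎

## 4. Existence of Spectral Gap. Proofs of Theorem 1.3 and Theorem 1.4

The constant $\delta$ plays the role of a Cheeger constant for a single spacing. The next lemma is the corresponding Cheeger inequality on the half-line (cf. [4] and [1; Theorem 4.1]). We include its short proof.

**Lemma 4.1.** *Let $\delta>0$, and let $(z_a)_{a\ge1}$ be a finitely supported sequence in a Hilbert space. Then*
$$\sum_n\beta(n)\Big\|\sum_{a<n}z_a\Big\|^2\le\frac4{\delta^2}\sum_a\beta(a)\|z_a\|^2 .$$

*Proof.* Put $F(n)=\sum_{a<n}\|z_a\|$. Then
$$\sum_n\beta(n)F(n)^2=\sum_aT(a+1)\big[F(a+1)^2-F(a)^2\big]\le2\sum_aT(a+1)\|z_a\|F(a+1).$$
Now use $T(a+1)\le\delta^{-1}\sqrt{\beta(a)\beta(a+1)}$ and the Cauchy–Schwarz inequality. ∎

By the renewal theorem, $\mathbf P$ seen from a distant site converges to $\nu$. So for a lower bound on $\lambda_1$ it suffices to compare $\operatorname{Var}_{\mathbf P}f$ with
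$$\mathcal D=\mathbf E\sum_{x\in\eta}(\nabla_xf)^2,$$
for $f$ depending on $\eta\cap[1,N]$, uniformly in $N$.

*Proof of Theorem 1.3.* a) We prove (1.1). Assume $\delta>0$, and write $\beta_1=\beta(1)\ge\delta$. For functions on words, define
$$\|F\|^2=\sum_\omega\beta(\omega)F(\omega)^2,\qquad S_aF(\omega)=F(\omega,a).$$
Then
$$\sum_a\beta(a)\|S_aF\|^2\le\|F\|^2.\tag{4.1}$$
With $\Phi$ as in Section 2, put
$$F_a=S_a\Phi-\Phi,\qquad h_{a,b}=(S_aS_b-S_{a+b})\Phi,\qquad h'_{a,b}=(S_aS_b-S_{a+b})S_1\Phi .$$
These functions are uniformly bounded and vanish when $|\omega|\ge N$. We have $\sum_a\beta(a)F_a=0$. By (2.1), $\operatorname{Var}_{\mathbf P}f=\sum_a\beta(a)\|F_a\|^2$.

The values $h_{a,b}(\omega)$ and $h'_{a,b}(\omega)$ are the conditional expectations of $\nabla_{|\omega|+a}f$, given that the spacings begin with $(\omega,a,b)$ and $(\omega,a,b,1)$ respectively. By Jensen's inequality,
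$$\sum_{a,b}\beta(a)\beta(b)\|h_{a,b}\|^2\le\mathcal D,\qquad\sum_{a,b}\beta(a)\beta(b)\|h'_{a,b}\|^2\le\mathcal D/\beta_1.\tag{4.2}$$

Directly from the definitions,
$$F_{a+1}-F_a=S_aF_1-h_{a,1},\tag{4.3}$$
and this vanishes for $a>N$. So Lemma 4.1, (4.1) and (4.2) give
$$\operatorname{Var}_{\mathbf P}f\le\sum_n\beta(n)\|F_n-F_1\|^2\le\frac4{\delta^2}\Big(\|F_1\|+\sqrt{\mathcal D/\beta_1}\Big)^2.\tag{4.4}$$

b) It remains to estimate $\|F_1\|$. Summing the identity $\sum_a\beta(a)F_a=0$ by parts and using (4.3), we get
$$F_1+\sum_{a\ge1}T(a+1)S_aF_1=e,\qquad e:=\sum_{a\ge1}T(a+1)h_{a,1}.\tag{4.5}$$
Apply $S_1$ to (4.5), and note that $S_1S_aF_1=S_{a+1}F_1+h'_{1,a}-h_{1,a}$. The result is
$$\sum_{a\ge1}T(a)S_aF_1=S_1e-e',\qquad e':=\sum_{a\ge1}T(a+1)\big(h'_{1,a}-h_{1,a}\big).\tag{4.6}$$
As in the classical proof of the Eneström–Kakeya theorem, subtract $1-\delta$ times (4.6) from (4.5):
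$$F_1=\sum_{a\ge1}[\beta(a)-\delta T(a)]\,S_aF_1+e-(1-\delta)(S_1e-e').\tag{4.7}$$

The coefficients $\beta(a)-\delta T(a)$ lie in $[0,\beta(a)]$ and have sum $1-\delta M$. By the Cauchy–Schwarz inequality and (4.1), the first sum in (4.7) has norm at most
$$\sqrt{1-\delta M}\,\|F_1\|\le(1-\delta M/2)\|F_1\|.$$

Next, $\sum_aT(a+1)^2/\beta(a)\le M/\delta$. Put $E=\beta_1^{-1}\sqrt{M\mathcal D/\delta}$. From (4.1) and (4.2),
$$\|e\|\le\sqrt{\beta_1}\,E,\qquad\|S_1e\|\le E,\qquad\|e'\|\le2E .$$
Hence (4.7) and $M\ge1$ yield
$$\|F_1\|\le\frac{8E}{\delta M}\le\frac{8\sqrt{\mathcal D}}{\beta_1\delta^{3/2}} .$$
Inserting this into (4.4), we get $\operatorname{Var}_{\mathbf P}f\le324\,\mathcal D/(\beta_1^2\delta^5)$. This proves (1.1).

c) Suppose $\lambda_1>0$. Let $Y,Y'$ be independent with density $T(\cdot)/M$. Take $f=I_{\{\eta\cap[1,n]=\emptyset\}}$, $n\ge1$. Then $\nu(f)=\mathbb P(Y>n)\le1-1/M$, and $D(f,f)$ is the probability that $[1,n]$ contains exactly one particle. Therefore
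$$\lambda_1\,\mathbb P(Y>n)/M\le D(f,f)=M\,\mathbb P(Y+Y'=n+1).\tag{4.8}$$
Multiply by $(n+1)^k$ and sum over $n$. With $C_2=1+M^2/\lambda_1$, we obtain
$$\frac{\mathbb EY^{k+1}}{k+1}\le\sum_{n\ge0}(n+1)^k\,\mathbb P(Y>n)\le C_2\,\mathbb E(Y+Y')^k,\qquad k\ge0.$$
So the numbers $a_k=\mathbb EY^k/k!$ satisfy $a_0=1$ and $a_{k+1}\le C_2\sum_{j=0}^ka_ja_{k-j}$. Comparison with the Catalan recursion gives $a_k\le(4C_2)^k$. Thus $Y$ has an exponential moment. Since $\beta\le T$, so does $\beta$.

Finally, suppose $\beta(n+1)/\beta(n)$ converges. If the limit is less than $1$, then $T/\beta$ is bounded, so $\delta>0$. If the limit is $1$, then $\beta$ has no exponential moment. ∎

In the attractive case a quadratic bound holds. The gap in this case was estimated in [7] by comparison with independent birth-death chains. The bound we need follows directly from (2.3).

**Lemma 4.2.** *If $\beta$ is log-convex, then $\lambda_1\ge\delta^2/9$.*

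*Proof.* Assume $\delta>0$. Fix $\omega$ and write $s=s_\omega$. By (2.3), $\Phi(\omega,d)-\Phi(\omega)=X(d)-X'(d)$, where
$$X(d)=\sum_{n\ge d}[u(n-d)-u(n)]\,s(n),\qquad X'(d)=\sum_{n<d}u(n)s(n).$$
By Lemma 2.1 and the renewal equation, the kernel defining $X$ is nonnegative and satisfies
$$\sum_{n\ge d}[u(n-d)-u(n)]\le\frac1\delta,\qquad\sum_{d\le n}\beta(d)[u(n-d)-u(n)]=u(n)T(n+1)\le\frac{\beta(n)}\delta .$$
The Cauchy–Schwarz inequality gives $\|X\|_{L^2(\beta)}\le\delta^{-1}\|s\|_{L^2(\beta)}$. Lemma 4.1 gives $\|X'\|_{L^2(\beta)}\le2\delta^{-1}\|s\|_{L^2(\beta)}$. By (2.1), (2.2) and Jensen's inequality,
$$\operatorname{Var}_{\mathbf P}f\le\frac9{\delta^2}\sum_\omega\beta(\omega)\sum_n\beta(n)s_\omega(n)^2\le\frac{9\mathcal D}{\delta^2}.\qquad∎$$

*Proof of Theorem 1.4.* From $1-1/z=\sum_n\beta(n)(1-\theta^n)$ we get
$$(1-1/z)/M\le1-\theta\le1-1/z.$$
Thus $1-\theta\asymp z-1$ and $\theta\ge1/2$.

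The density $\beta_z$ is log-convex with $\beta_z(n+1)\le\theta\beta_z(n)$, so its constant $\delta$ is at least $1-\theta$. Lemma 4.2 gives the lower bound.

For the upper bound, fix $p\in(1,2]$ with $p<\alpha-1$. Since $\beta_z\le2\beta$, Theorem 3.1 applies to $\beta_z$ with constants independent of $z$, and the corresponding function $H_z$ satisfies $H_z\le2H$.

Take $n=\lceil1/(1-\theta)\rceil$, so that $\theta^n\ge1/8$. As $H$ is regularly varying with index $2-\alpha<0$, we have
$$H_z(2n)\ge\theta^{4n}[H(2n)-H(4n)]\ge cH(2n),\qquad\sum_{k\ge2}k^22^{-k}H_z\Big(\frac n{4k}\Big)\le CH(2n).$$
Testing with $\varphi_n$ gives $\lambda_1(z)\le Cn^{-2}\le C(z-1)^2$. ∎

## 5. Examples

We start with the standard family studied in [5].

**Example 5.1.** *Let the birth rates be $z\,\zeta(\alpha)^{-1}(1/l+1/r)^\alpha$, where $\alpha>2$. At the critical point $z=1$,*
$$v(t)\asymp\psi(t)\asymp t^{1-\alpha/2},\qquad t\ge1.$$
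*In particular, the integrated autocorrelation time is finite iff $\alpha>4$. For $1<z\le2$, we have $\lambda_1(z)\asymp(z-1)^2$.*

*Proof.* Here $\beta(n)=n^{-\alpha}/\zeta(\alpha)$ is log-convex. Apply Theorems 1.2 and 1.4. ∎

The next system is not attractive, and its birth rates are unbounded.

**Example 5.2.** *Let $\beta(n)=e^{-1}/(n-1)!$, so that*
$$c(l,r)=\frac{(l+r-1)!}{e\,(l-1)!\,(r-1)!}.$$
*Then $\lambda_1\ge e^{-7}/324$.*

*Proof.* The ratio $\beta(n+1)/\beta(n)=1/n$ decreases, and hence so does $T(n)/\beta(n)$. Thus $\delta=\beta(1)=e^{-1}$, and (1.1) applies. ∎

The last example shows that, without attractiveness, some regularity is needed to pass from an exponential tail to a spectral gap.

**Example 5.3.** *Let $\beta(n)=C_0\,2^{-n}$ when $n$ is a power of $8$, and $\beta(n)=C_0\,2^{-4n}$ otherwise, where $C_0$ is the normalizing constant. Then $\beta$ has an exponential tail but $\lambda_1=0$.*

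*Proof.* Take $m=8^k$ and $n=m/2$ in (4.8). By (3.5),
$$D(f,f)\le2T(m/4+1)\le C\,2^{-m}.$$
On the other hand, $\mathbb P(Y>n)\ge(m/2)\beta(m)/M\ge c\,m\,2^{-m}$. Hence $\lambda_1\le C/m$. Now let $k\to\infty$. ∎
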